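\documentclass[twocolumn,nofootinbib,prl,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\vev}[1]{\langle {#1} \rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\trh}{T_{\rm RH}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Leptogenesis from the Neutrino Mixing Phase with a Single Heavy Higgs Doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A heavy Higgs doublet with a small induced vacuum expectation value gives neutrinos light Dirac masses. Leptogenesis from its decays requires a second heavy doublet and new CP phases. We show that neither is needed if the doublet also couples to one pair of charged leptons. Right-handed neutrinos made in four-lepton scatterings then oscillate in a thermal potential, and the Dirac phase $\delta$ of the neutrino mixing matrix generates the baryon asymmetry. We derive the asymmetry in closed form, at leading order in the scattering rate. For every neutrino mass spectrum, its sign is fixed by $\sin\delta$ and one discrete flavor choice. The observed value is obtained for both mass orderings, even with a massless neutrino, for doublet masses from about $10^4$ to $10^8$~GeV and reheat temperatures 30 to 100 times lower. We also describe how the scenario can be tested.
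\end{abstract}
\maketitle

The Standard Model (SM) explains neither the masses of the neutrinos nor the baryon asymmetry of the Universe (BAU). If neutrinos are Dirac particles, a heavy Higgs doublet $H$ could be responsible for both. A small induced $\vev{H}$ makes neutrinos light \cite{GuHe,DavidsonLogan}. The interactions of $H$ can also store a lepton asymmetry in the right-handed neutrinos $\nu_R$, leaving an opposite asymmetry for sphalerons to act on \cite{Dick,MP}. Davoudiasl and Lewis realized this idea with a doublet of mass $m_H\sim10^8$~GeV, whose expectation value is induced by a technifermion condensate \cite{DL}. Their mechanism needs a second ultra-heavy doublet to provide a one-loop CP asymmetry. It also needs phases unrelated to any measurable ones, and a non-thermal population of $H$ in a plasma much colder than $m_H$.

Later work has mostly kept the second heavy state and the new phases. It has been argued that the SM Higgs cannot replace the second heavy doublet in the loop \cite{Troika}, and the models surveyed in Ref.~\cite{Heeck} contain two copies of their mediator. Bla\v{z}ek {\it et al.} showed that scatterings can take the place of decays \cite{Blazek}. Their model has two leptoquarks with three types of Yukawa coupling, and it gives no asymmetry below about $10^4$~GeV. With two types of coupling they found no asymmetry at all, and they left flavor effects open. The closest result known to us is that of Li {\it et al.}, who obtain the BAU from the Dirac phase $\delta$ through thermal cuts in the decays of one extra doublet \cite{Li}. That doublet lies at the weak scale. The asymmetry requires $\sin\delta>0$ and vanishes with the lightest neutrino mass. In addition, two $\nu_R$ states must thermalize, which gives extra radiation $\Delta N_{\rm eff}\simeq0.1$, a level now under pressure from cosmological data \cite{Mts}.

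Here, we show that one heavy doublet suffices, with $\delta$ as the only leptonic CP phase. The doublet is never produced, no condensate is needed, the lightest neutrino may be massless, and $\Delta N_{\rm eff}\simeq0.01$. The asymmetry comes from the kind of off-shell scatterings that Ref.~\cite{DL} had to suppress.

Our mechanism follows the pattern of Refs.~\cite{ARS,AS}: oscillating singlets create flavor asymmetries, which are then ``washed in'' \cite{washin} to a total asymmetry. This pattern has been applied to the freeze-in of massive singlets coupled to a new scalar \cite{Shuve}, also through a dimension-six operator \cite{UVosc}. Oscillations driven by thermal potentials were considered in Refs.~\cite{Hamada,Flood}. The new point is that the massless partners of the ordinary neutrinos can play this role. With a single mediator, their production rate and their potential appear to be diagonal in the same basis, which would forbid oscillations. We will see that Fermi statistics misaligns the two at tree level, by a calculable amount of order unity.

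Let $\Phi$ be the SM Higgs doublet, with $\vev{\Phi}=174$~GeV. We add three $\nu_R$ and the doublet $H$, with
\begin{align}
V_H={}&m_H^2H^\dagger H+\big(\lambda_{\alpha i}\,\bar L_\alpha\tilde H\nu_{Ri}+h\,\bar L_\beta He_R\nonumber\\
&-\mu^2H^\dagger\Phi+{\rm h.c.}\big)+\ldots\,,
\label{VH}
\end{align}
where $\alpha=e,\mu,\tau$ is summed and $e_R$ is the right-handed electron. The flavor $\beta$ is fixed to be either $\mu$ or $\tau$, and we call the other of these two flavors $\sigma$. Total lepton number is conserved. A $U(1)_X$ symmetry, with charges $(1,1,-1)$ for $(H,\nu_R,e_R)$, forbids $\bar L\tilde\Phi\nu_R$ and is softly broken by $\mu^2$.

We assume that $\lambda_{\alpha i}$ is the only dimension-four coupling that violates lepton flavor, with $H$ carrying the flavor numbers of $L_\beta\bar e_R$. This selects the single entry $h$ in \eq{VH}. Other entries are induced only at order $h\lambda\lambda^\dagger/16\pi^2$. Field redefinitions make $h$ and $\mu^2$ real. Since $\vev{H}=\mu^2\vev{\Phi}/m_H^2$, the neutrino masses $m_i$ and mixing matrix $U$ determine the couplings up to a scale:
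\beq
\lambda_{\alpha i}=\lambda\,U_{\alpha i}\sqrt{d_i}\,,\quad d_i=\frac{m_i^2}{m_{\rm max}^2}\,,\quad\lambda=\frac{m_{\rm max}}{\vev{H}}\,.
\label{lam}
\eeq
We take $\lambda\ll h\sim1$.

The electron mass must break $U(1)_X$, and we consider two ways of doing so. In version I, the electron has its usual Yukawa coupling $y_e$ and there are no further fields. In version II, the breaking is soft, through a neutral-under-$X$ vector-like charged lepton $E$ with
\beq
V_E=y_E\bar L_e\Phi E_R+m_E\bar E_LE_R+\mu_E\bar E_Le_R+{\rm h.c.}\,,
\label{VE}
\eeq
so that $|y_e|\simeq y_E\mu_E/m_E$. These parameters can also be made real. The field $E$ is only a spectator in leptogenesis; its purpose is to keep neutrino masses stable against loops.

Let us assume, as in Refs.~\cite{Blazek,UVosc}, that the Universe is reheated instantaneously to $\trh\ll m_H$, with no $\nu_R$ and no asymmetries present. Exchange of $H$ then induces the reactions
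\beq
L_\alpha L_\beta\leftrightarrow\nu_R\,e_R
\label{reac}
\eeq
and their crossings, which we refer to as reaction $\alpha$. For $T\ll10^9$~GeV the $\mu$ and $\tau$ Yukawa interactions are fast, so the three reactions do not interfere with each other. Forward scattering on the lepton doublets also gives $\nu_R$ a potential, analogous to that of Ref.~\cite{NR}. It is useful to define the matrices
\beq
(\Pi_\alpha)_{ij}=\sqrt{d_id_j}\,U^*_{\alpha i}U_{\alpha j}\,,\quad D=\sum_\alpha\Pi_\alpha={\rm diag}(d_i)\,.
\eeq
In the first Appendix we compute the absorption rate and the potential for momentum $k$, using Maxwell-Boltzmann statistics. The results are
\begin{align}
\Gamma&=\frac{5h^2\lambda^2}{3\pi^3}\,\frac{kT^4}{m_H^4}\,G\,,\qquad G=D+\frac12\,\Pi_\beta\,,\label{Gam}\\
V&=-\frac{16\lambda^2}{\pi^2}\,\frac{kT^4}{m_H^4}\,D\,.\label{V}
\end{align}
Thus $G=\sum_\alpha w_\alpha\Pi_\alpha$, with $w_\beta=3/2$ and $w_e=w_\sigma=1$. The extra $\Pi_\beta/2$ arises because the two doublets in \eq{reac} are identical for $\alpha=\beta$. As a result, $[\Gamma,V]\neq0$.

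Since $\Gamma$ and $V$ scale in the same way with $k$ and $T$, we introduce
\beq
p=\frac kT\,,\quad dx=\frac{5h^2\lambda^2T^5}{3\pi^3m_H^4}\,dt\,,\quad\kappa=\frac{48\pi}{5h^2}\,.
\eeq
With the Hubble rate $1.66\,g_*^{1/2}T^2/M_P$, where $g_*=106.75$ and $M_P=1.22\times10^{19}$~GeV, the variable $x$ grows from zero to
\beq
x_f=1.27\times10^{16}~{\rm GeV}\;\frac{h^2\lambda^2\,\trh^3}{m_H^4}\,.
\label{xf}
\eeq
The density matrix $\rho(p,x)$ of the $\nu_R$ obeys the standard kinetic equation \cite{SR}, which here reads
\begin{align}
\frac{d\rho}{dx}={}&i\kappa p\,[D,\rho]-\frac p2\Big\{G+\sum_\alpha b_\alpha\Pi_\alpha\,,\,\rho\Big\}\nonumber\\
&+p\,e^{-p}\Big(G+\sum_\alpha a_\alpha\Pi_\alpha\Big)\,.
\label{kin}
\end{align}
The coefficients $a_\alpha$ and $b_\alpha$ are linear in the chemical potentials of the plasma and are given in \eq{ab}. For antineutrinos, $\Pi_\alpha$ is transposed and $a_\alpha,b_\alpha$ change sign. We will solve these equations to leading order in $x_f$ and to all orders in the oscillation phase $\kappa x_f$.

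Let $N_\alpha$ be the net density of $\nu_R$ minus $\bar\nu_R$ emitted in reaction $\alpha$, in units of $T^3/\pi^2$. For vanishing chemical potentials, \eq{kin} is solved by
\beq
\rho=e^{-p}\,(1-WW^\dagger)\,,\quad W=e^{(i\kappa D-G/2)\,y}\,,
\label{W}
\eeq
with $y=px$. For antineutrinos, $W\to W^T$. Subtracting the two emission rates gives the source
\beq
\frac{dN_\alpha}{dx}=\frac{w_\alpha}{2}\int_0^\infty\!dp\;p^3e^{-p}\;\tr\Pi_\alpha[W,W^\dagger]\,.
\label{source}
\eeq

Two combinations of these sources vanish exactly. First, $\tr GWW^\dagger$ and $\tr GW^\dagger W$ both equal $-\partial_y\tr WW^\dagger$. Hence the sum over $\alpha$ is zero, as in Refs.~\cite{AS,Shuve}. Second, we may rephase the $\nu_{Ri}$ so that all $U_{\beta i}$ are real. Then $\Pi_\beta$ and $W$ are symmetric, $W^\dagger W=(WW^\dagger)^T$, and the source for $\alpha=\beta$ is zero. The oscillations therefore produce $N_e=-N_\sigma$ and $N_\beta=0$.

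To first order in $G$, with $\omega_{ij}=\kappa(d_i-d_j)$, \eq{W} gives
\beq
[W,W^\dagger]_{ij}=-2i\,G_{ij}\,\frac{1-\cos\omega_{ij}y}{\omega_{ij}}\,.
\label{comm}
\eeq
For the pairs $(ij)=(12),(23),(31)$ we have ${\rm Im}\,[(\Pi_e)_{ji}G_{ij}]=\pm d_id_jJ/2$. Here and below the upper sign refers to $\beta=\mu$ and the lower sign to $\beta=\tau$. The Jarlskog invariant \cite{Jarlskog} is $J={\rm Im}(U_{e1}U_{\mu2}U_{e2}^*U_{\mu1}^*)\simeq0.0335\,\sin\delta$. The momentum integral in \eq{source} is elementary and yields
\beq
\frac{dN_e}{dx}=\pm6J\sum_{(ij)}d_id_j\,\frac{1-{\rm Re}\,(1-i\omega_{ij}x)^{-4}}{\omega_{ij}}\,.
\label{Ne}
\eeq

These flavor asymmetries give chemical potentials to the plasma, which bias the further production of $\nu_R$. At leading order only the $a_\alpha$ term in \eq{kin} contributes to this effect. The total asymmetry $N=\sum_\alpha N_\alpha$ then obeys
\beq
\frac{dN}{dx}=6\sum_\alpha a_\alpha A_\alpha=\bar A\,N_e\,,
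\label{washin}
\eeq
where $A_\alpha=\tr\Pi_\alpha=\sum_id_i|U_{\alpha i}|^2$. In the second Appendix we find
\beq
\bar A=\begin{cases}(2A_e+7A_\beta+6A_\sigma)/5&\text{(I)}\,,\\[2pt]
0.187A_e+0.769A_\beta+0.825A_\sigma&\text{(II)}\,.\end{cases}
\label{Abar}
\eeq
The first line holds when $y_e$ is in equilibrium, that is for $\trh\ll85$~TeV \cite{Bodeker}. The second holds when $m_E\ll\trh$ and the interactions in \eq{VE} are in equilibrium, in which case $g_*=110.25$.

Conservation of total $B-L$ implies that the plasma carries $B-L=N$, and sphalerons convert $28/79$ of this into baryon number \cite{HT}. Integrating \eq{Ne} twice, we obtain our main result for the ratio $\eta$ of baryon density to entropy density:
\beq
\eta=\mp\,\frac{28}{79}\,\frac{45}{2\pi^4g_*}\;\bar A\,J\,x_f^3\,S\,,
\label{eta}
\eeq
where
\beq
S=-\sum_{(ij)}d_id_j\,F(\omega_{ij}x_f)\,,\quad F(u)=\frac{u\,(5+3u^2)}{(1+u^2)^2}\,.
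\label{S}
\eeq
The numerical prefactor in \eq{eta} is $7.7\times10^{-4}$ for $g_*=106.75$. Apart from neutrino masses and mixings, $\eta$ depends only on $x_f$ and $h$. For slow oscillations, $S\to5\kappa x_f(d_2-d_1)(d_3-d_2)(d_3-d_1)$, so $\eta$ is proportional to the leptonic Jarlskog determinant.

The sign of $\eta$ does not depend on the neutrino spectrum. To see this, order the masses as $d_a<d_b<d_c$. For both normal ordering (NO) and inverted ordering (IO), $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. Writing $F_{ij}=F(\omega_{ij}x_f)$, we have
\beq
S=d_ad_bF_{ba}+d_bd_cF_{cb}-d_ad_cF_{ca}\,.
\eeq
Since $F(u)/u$ decreases for $u>0$, we know that $F_{ba}\ge F_{ca}(d_b-d_a)/(d_c-d_a)$, and likewise for $F_{cb}$. Substitution gives
\beq
S\ge(d_b-d_a)(d_c-d_b)\,F_{ca}>0\,.
\eeq
As $\bar A$ is also positive, an excess of matter requires $\sin\delta<0$ for $\beta=\mu$, and $\sin\delta>0$ for $\beta=\tau$.

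Let us now compare \eq{eta} with the observed $\eta\simeq8.7\times10^{-11}$ \cite{Planck}. Suppose that the lightest neutrino is massless. Then $S=rF[\kappa x_f(1-r)]$, where $r<1$ is the ratio of the two nonzero squared masses. Guided by Ref.~\cite{NuFit}, for NO (IO) we take $r=0.030$ $(0.970)$, $\sin^2\theta_{23}=0.47$ $(0.55)$ and $\delta=212^\circ$ $(274^\circ)$, with $\sin^2\theta_{12}=0.308$ and $\sin^2\theta_{13}=0.022$. This gives $J=-0.018$ $(-0.033)$, so we choose $\beta=\mu$. For NO, $(A_e,A_\mu,A_\tau)=(0.03,0.47,0.53)$, and for IO these are $(0.96,0.46,0.55)$.

Table~\ref{tab} lists parameters that reproduce the BAU for $h=1$. In all cases $x_f<0.06$, so the expansion in $x_f$ is under control. The second Appendix evaluates the next order for the first row and finds that it lowers $\eta$ by about 10\%. The last two rows have the doublet mass of Ref.~\cite{DL}, and there a weak-scale $\mu$ gives the correct neutrino masses. Smaller phases are also viable. In version I with $h=1$ and $x_f\le0.1$, \eq{eta} reaches the observed value for $|\sin\delta|\gtrsim0.1$ (NO) or $0.005$ (IO).

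\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$m_H$&$\trh$&$\bar A$&$x_f$&$\lambda$&$\mu$\\\hline
I, NO&$10^5$&$2\times10^3$&1.31&0.045&$2.1\times10^{-4}$&4\\
I, IO&$10^5$&$2\times10^3$&1.69&0.026&$1.6\times10^{-4}$&4\\
II, NO&$10^8$&$2\times10^6$&0.80&0.056&$7.5\times10^{-3}$&620\\
II, IO&$10^8$&$2\times10^6$&0.99&0.030&$5.5\times10^{-3}$&720
\end{tabular}
\end{ruledtabular}
\caption{Parameters for which \eq{eta} gives the observed BAU, with $h=1$ and $\beta=\mu$. Masses and temperatures are in GeV. In version II we take $m_E=20$~TeV, $\mu_E=600$~GeV and $y_E=10^{-4}$, which keep $E$ and $e_R$ in equilibrium.}
\label{tab}
\end{table}

Our calculation applies in a window of $z=m_H/\trh$. Decays of thermal $H$ particles produce $\nu_R$ at a rate $0.15\,z^{13/2}e^{-z}/h^2$ relative to scattering. At $z=30$ this is below $10^{-4}$, and corrections to the contact approximation are a few percent. At large $z$, a second effect appears: the lepton asymmetries generate their own potential for $\nu_R$, given in \eq{Vodd}. The phase it accumulates is at most $3\kappa x_fz^2|\xi|/8$, where $|\xi|\sim10^{-6}$ is the largest ratio of chemical potential to temperature. For the points in Table~\ref{tab} this is below $2\times10^{-3}(z/50)^2$. Its neglect is justified when it is small compared with $|J|$. We therefore restrict ourselves to
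\beq
30\lesssim m_H/\trh\lesssim100\,.
\eeq
For $\trh\gtrsim500$~GeV, at least 98\% of $x_f$ accumulates before sphalerons freeze out near $130$~GeV \cite{DOnofrio}. Hence $m_H$ can be as low as about $15$~TeV.

We have not included quantum statistics or loop corrections to Eqs.~(\ref{Gam}) and (\ref{V}), and we expect them to change $\eta$ by tens of percent. Such changes are offset by a few percent shift in $\trh$, because $\eta$ scales as $\trh^6$ to $\trh^{12}$. The same steepness means that the BAU fixes $\trh$ rather sharply once the couplings are given.

The size of $\eta$ also depends on the details of reheating, which we have idealized. Its sign does not, if one neutrino is massless and the production of $\nu_R$ remains weak and off shell. During entropy injection, the equilibrium distribution $f_{\rm eq}$ grows at fixed comoving momentum. The deficit $f_{\rm eq}-\rho$ is then a superposition of the solutions $WW^\dagger$, with positive weights $\dot f_{\rm eq}$. By \eq{exact}, all of them give sources of the same sign.

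One should also ask whether loops spoil \eq{lam}. Closing the electron line of reaction $e$ with a mass insertion gives
\beq
\delta m_{\beta i}\sim\frac{h\,\lambda_{ei}\,m_e}{16\pi^2}\,\ell\,.
\eeq
In version I, $\ell$ is a logarithm of the cutoff, and $\delta m\sim(0.1\text{--}1)\,\ell$~eV for the points in Table~\ref{tab}. This must be canceled by a counterterm, as in Ref.~\cite{Blazek}, so version I is tuned. In version II, the electron Yukawa coupling falls off as $m_E^2/(q^2+m_E^2)$ at loop momentum $q$. The loop is then finite, with $\ell\simeq(m_E^2/m_H^2)\ln(m_H^2/m_E^2)$, and $\delta m\lesssim2\times10^{-5}$~eV requires no cancellation. In both versions, $\beta\neq e$ prevents $h$ from mixing $H$ with $\Phi$ at one loop. Unlike Ref.~\cite{DL}, we do not address the weak scale hierarchy or dark matter.

The scenario can be tested in several ways. It would be excluded by neutrinoless double beta decay, or by CP conservation in neutrino oscillations. The energy density of $\nu_R$ is $4x_f\tr G$ times that of one thermal species, which corresponds to $\Delta N_{\rm eff}\simeq0.047\times4x_f\tr G\simeq0.01$ for the points in Table~\ref{tab}. Charged lepton flavor violation is suppressed by $\lambda^2$ or $\mu^2/m_H^2$ and is unobservable.

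At the low end of the mass range, $H$ exchange generates the flavor conserving operator
\beq
-\frac{h^2}{2m_H^2}\,(\bar L_\beta\gamma^\mu L_\beta)(\bar e_R\gamma_\mu e_R)\,.
\eeq
This modifies either $e^+e^-\to\mu^+\mu^-$ or $e^+e^-\to\tau^+\tau^-$, for right-handed electrons only. Its conventional contact scale is $\sqrt{8\pi}\,m_H/h$, or $75$~TeV for $m_H=15$~TeV and $h=1$. A signal at a future lepton collider would identify $\beta$. Together with a measurement of $\delta$, it would turn the sign of the BAU into a test of the model.

We have shown that the heavy doublet responsible for Dirac neutrino masses can by itself generate the BAU, without being produced and without new phases. The ingredients are a low reheat temperature and one coupling of the doublet to charged leptons. Interference between identical leptons makes the right-handed neutrinos oscillate, and the asymmetry in \eq{eta} follows from the same Jarlskog invariant that long-baseline experiments measure. The observed value is reached for either mass ordering, with no lower bound on the lightest neutrino mass.

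\appendix
\section{Rate and Potential Calculation}

Integrating out $H$ gives ${\cal L}_{\rm eff}={\cal J}_b^\dagger{\cal J}_b/m_H^2$, where
\beq
{\cal J}_b=\lambda_{\alpha i}\,\epsilon_{ab}\,\bar L^a_\alpha\nu_{Ri}+h\,\bar e_RL^b_\beta
\eeq
and $a,b$ are isospin indices. The cross term mediates \eq{reac}. Reactions of order $\lambda^4$ are negligible for $\lambda\ll h$, and the $h^2$ term changes no particle numbers.

Take all momenta outgoing, label the doublets $L_\alpha^a$ and $L_\beta^b$ by 1 and 2, and let $C=h\lambda_{\alpha i}/m_H^2$. We use spinor products with $|\vev{ij}|^2=|s_{ij}|$. For $\alpha\neq\beta$, the amplitude is $C\epsilon_{ab}\vev{1\nu}\vev{2e}$, and its square summed over isospin is $2|C|^2s_{1\nu}^2$. For $\alpha=\beta$, antisymmetrization gives
\beq
{\cal M}=C\epsilon_{ab}\big(\vev{1\nu}\vev{2e}+\vev{2\nu}\vev{1e}\big)\,.
\eeq
By the Schouten identity, the difference of these two terms has squared modulus $s_{12}^2=(s_{1\nu}+s_{2\nu})^2$. The summed square of ${\cal M}$ is therefore $2|C|^2(s_{1\nu}-s_{2\nu})^2$. In units of $2|C|^2s^2$, the averages over scattering angle are
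\beq
\begin{array}{l|cc}
&\alpha\neq\beta&\alpha=\beta\\\hline
\nu_R\,e_R\to L_\alpha L_\beta&1/3&1/6\\
\nu_R\,\bar L_\alpha\to\bar e_RL_\beta&1&7/3\\
\nu_R\,\bar L_\beta\to\bar e_RL_\alpha&1/3&\text{--}
\end{array}
\label{channels}
\eeq
The entry $1/6$ is the average of $(t-u)^2/2s^2$, including the factor for identical particles. The entry $7/3$ is the average of $(s-t)^2/s^2$; for $\alpha=\beta$ the last two rows are the same process. The columns sum to $5/3$ and $5/2$, which gives $w_\beta=3/2$.

The absorption rate on targets of momentum $q$ is
\beq
\Gamma=\int\!\frac{d^3q}{(2\pi)^3}\,e^{-q/T}\,\frac{\vev{\sum|{\cal M}|^2}}{32\pi kq}\,.
\eeq
Averaging over the direction of the target gives $\vev{s^2}=16k^2q^2/3$. Together with $\int d^3q\,q\,e^{-q/T}/(2\pi)^3=3T^4/\pi^2$, this yields \eq{Gam}.

Let $\xi_\alpha$ and $\xi_R$ be the chemical potentials of $L_\alpha$ and $e_R$, divided by $T$. The production term in each channel is shifted by the $\xi$'s of the two particles on the right of \eq{channels}. The absorption term is shifted by the $\xi$ of the target. Using the weights in \eq{channels}, divided by $5/3$, we find for $\alpha\neq\beta$
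\begin{align}
a_\alpha&=\tfrac25\xi_\alpha+\tfrac45(\xi_\beta-\xi_R)\,,&a_\beta&=\tfrac85\xi_\beta-\tfrac75\xi_R\,,\nonumber\\
b_\alpha&=\tfrac15(\xi_R-3\xi_\alpha-\xi_\beta)\,,&b_\beta&=\tfrac1{10}\xi_R-\tfrac75\xi_\beta\,.
\label{ab}
\end{align}
For all three flavors, $a_\alpha-b_\alpha=w_\alpha(\xi_\alpha+\xi_\beta-\xi_R)$, as detailed balance requires.

The potential comes from $s$-channel exchange on $\bar L$ and $u$-channel exchange on $L$. With two isospin states, it is
\beq
\sum_\alpha\lambda^2\Pi_\alpha\!\int\!\frac{d^3q}{(2\pi)^3}\frac{1}{2kq}\left[\frac{s\,f_{\bar L_\alpha}}{s-m_H^2}+\frac{s\,f_{L_\alpha}}{s+m_H^2}\right].
\eeq
For $f_L=f_{\bar L}=f$, the bracket tends to $-2s^2f/m_H^4$, and we obtain \eq{V}. The term of order $1/m_H^2$ is proportional to the asymmetries:
\beq
V_{\rm odd}\,dt=\kappa\,\frac{m_H^2}{8T^2}\sum_\alpha\xi_\alpha\Pi_\alpha\,dx\,.
\label{Vodd}
\eeq
The bound on its phase in the text follows from $\int dx\,(\trh/T)^2=3x_f$.

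\section{Plasma Asymmetries and Corrections}

Emission of a $\nu_R$ in reaction $\alpha$ removes one $L_\alpha$ and one $L_\beta$, and adds one $e_R$. Hence the charges $\Delta_\alpha=B/3-L_\alpha$ of the plasma are
\beq
\Delta_\alpha=N_\alpha+(\delta_{\alpha\beta}-\delta_{\alpha e})\,N\,.
\eeq
We follow Ref.~\cite{HT} in relating them to chemical potentials. Each fermion state has asymmetry $2\xi$ in units of $T^3/\pi^2$, and we keep the usual extra factor of two for $\Phi$. Yukawa interactions fix the chemical potentials of the singlets, in particular $\xi_R=\xi_e-\xi_\Phi$. Let $n_E=0$ in version I and $n_E=2$ in version II, where $E_L$ and $E_R$ both have chemical potential $\xi_R$. The charges, the sphaleron condition and hypercharge neutrality then read
\begin{align}
\Delta_\alpha&=2\,(4\xi_Q-3\xi_\alpha+\xi_\Phi-n_E\,\delta_{\alpha e}\,\xi_R)\,,\nonumber\\
0&=9\xi_Q+\xi_e+\xi_\mu+\xi_\tau\,,\nonumber\\
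0&=24\xi_Q+14\xi_\Phi-n_E\,\xi_R\,,
\label{eqm}
\end{align}
with $\xi_Q$ referring to the quark doublets. For $n_E=0$ the solution is
\beq
6\xi_\alpha=-\Delta_\alpha+\tfrac{16}{237}N\,,\qquad6\xi_\Phi=-\tfrac{12}{79}N\,.
\label{xi}
\eeq
At leading order, $(\Delta_e,\Delta_\beta,\Delta_\sigma)=(1,0,-1)N_e$, and \eq{eqm} gives
\beq
\frac{6\,(\xi_e,\xi_\beta,\xi_\sigma,\xi_R)}{N_e}=\begin{cases}(-1,\,0,\,1,\,-1)&\text{(I)}\,,\\[2pt]
\frac{(-756,\,-59,\,1112,\,-711)}{1171}&\text{(II)}\,.\end{cases}
\eeq
Inserting these values in \eq{ab} yields \eq{Abar}. Above about $10^6$~GeV the up and down Yukawa interactions leave equilibrium. This replaces 14 by 11 in \eq{eqm} and shifts the version II coefficients by about $0.01$. For $m_E\gtrsim1$~TeV, the $E$ particles have disappeared by sphaleron freeze-out, so the factor $28/79$ applies to both versions.

Finally, we evaluate the next order in $x_f$ for version I, with NO and $m_1=0$. With one massless neutrino, $W$ is a $2\times2$ matrix. If $\pm\Omega$ are the eigenvalues of the traceless part of $i\kappa D-G/2$, then exactly
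\beq
[W,W^\dagger]=-i\kappa\,[D,G]\;e^{-y\,{\rm Tr}\,G/2}\left|\frac{\sinh\Omega y}{\Omega}\right|^2.
\label{exact}
\eeq
The source thus has a fixed sign to all orders. The last factor has no term linear in $G$, so the first correction to \eq{comm} is the factor $1-y\,\tr G/2$.

In the terms of \eq{kin} that were dropped from \eq{washin}, only $\rho_{33}$ matters, up to corrections of order $r$. With $g=G_{33}=1.23$, they give
\beq
\frac{dN}{dx}=\sum_\alpha A_\alpha\,(6a_\alpha-24\,g\,x\,b_\alpha)-4gN\,.
\eeq
In $a_\alpha$ we must now include the washed-in part of each $N_\alpha$, which is $N\,(2A_e,7A_\beta,6A_\sigma)/5\bar A$ for $\alpha=e,\beta,\sigma$. Using Eqs.~(\ref{ab}) and (\ref{xi}) with the $A_\alpha$ quoted in the text, we find
\beq
\frac{dN}{dx}=\bar A\,N_e\,(1+1.7x)-8.1\,N\,,
\eeq
where $N_e$ is the integral of the source in \eq{source}. With $u=\kappa x_f(1-r)$, the relative correction to \eq{eta} is therefore
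\beq
\frac{\delta\eta}{\eta}=x_f\Big[1.7-9.8\,I_1-\tfrac12I_2\,\tr G\Big]\,,
\eeq
where
\begin{align}
I_1&=\int_0^1\!ds\;s^3\,\frac{F(us)}{F(u)}\,,\nonumber\\
I_2&=\frac{4}{uF(u)}\left[1-{\rm Re}\,\frac{1-iu/2}{(1-iu)^3}\right].
\end{align}
For the first row of Table~\ref{tab}, $u=1.32$, $\tr G=1.27$, $I_1=0.27$ and $I_2=1.9$. This gives $\delta\eta/\eta\simeq-0.10$.

\end{document}
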